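# Location and depth of the minimum of η/s in the weakly coupled Linear Sigma Model at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the large-$N$ Linear Sigma Model place the minimum of $\eta/s$ below the chiral transition. We determine this minimum analytically at weak coupling, $g=8N\lambda\to0$, from the linearized Boltzmann equation with all three channels and the thermally resummed amplitude. Matching upper and lower bounds give
$$T_{\min}/T_c\propto g^{7/18}\ln^{-2/9}(1/g),\qquad (\eta/s)_{\min}\propto N g^{-4/3}\ln^{-2/3}(1/g).$$
Both prefactors are fixed by one pure number, which we bracket in closed form. At $T_c$ the ratio is at least of order $N/g^2$. The global minimum thus lies deep in the broken phase, where the condensate has not yet begun to melt.

## I. Introduction

The conjectured bound $\eta/s\ge1/4\pi$ [1] raised the question of where in its phase diagram a fluid is least viscous. Csernai, Kapusta and McLerran [2] observed that this often happens at a phase transition, and a one-component scalar theory was found to agree [3].

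Dobado, Llanes-Estrada and Torres-Rincon [4,5] tested the idea in the Linear Sigma Model (LσM) at large $N$. Using a resummed $s$-channel amplitude, they found numerically that the minimum lies somewhat below $T_c$, and attributed it to the fall of the condensate. Chen, Hsieh and Lin [6] asked whether this is generic or an artifact of using kinetic theory at large coupling.

The closest later work is that of Chen, Huang, Hsieh and Lin [7]. They included the crossed channels and found numerically a resonance dip at $T\sim m_\sigma\sim g^{1/2}T_c$, which for some parameters is the absolute minimum. Further numerical results appear in [8], and the symmetric phase was treated at leading order in $1/N$ in [9]. To our knowledge, neither the position nor the depth of the minimum has been derived. Variational computations alone cannot establish them, because they bound $\eta$ only from below.

Here we bound $\eta$ from both sides and obtain the exact weak-coupling asymptotics of the global minimum. It lies parametrically below $T_c$ and parametrically above $m_\sigma$.

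The mechanism has known ingredients. Absorption of a soft pion into a $\sigma$ is exponentially suppressed [10], and the remaining elastic damping is known in the chiral limit [11]. Long-lived soft modes in transport go back to Pomeranchuk [12], and were discussed for Goldstone bosons in [13]. The inefficiency of nearly collinear collisions is familiar from phonon gases [14]. What is new is the solution of the transport problem in which these effects compete.

Sections II and III define that problem, and Sec. IV states the result and locates the minimum. Section V summarizes. The proofs are in Appendices A–E.

## II. Condensate and scattering amplitude

We take $N+1$ real fields in the chiral limit,
$$\mathcal L=\tfrac12\partial_\mu\Phi^T\partial^\mu\Phi+\bar\mu^2\Phi^T\Phi-\lambda(\Phi^T\Phi)^2 .$$
At large $N$ and $T\le T_c$ the $N$ pions are massless, the condensate obeys $v^2=N(T_c^2-T^2)/12$, and the entropy density is $2\pi^2NT^3/45$ [4]. We renormalize at $\mu=T_c$ and define
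$$g=8N\lambda_R,\qquad L=\ln\frac1g,\qquad M^2=\frac{gv^2}{N},\qquad x=\frac MT .$$
Here $M$ is the $\sigma$ mass at weak coupling. The variable $x$ parametrizes the broken phase through
$$T/T_c=\sqrt{g/(g+12x^2)} .\tag{1}$$

We use units $T=1$ in all momentum integrals, and write $n(p)=1/(e^p-1)$ and $\bar n=1+n$. Except in the ratio $\eta/s$, the letter $s$ denotes $\omega^2-q^2$.

The pions scatter by exchanging the auxiliary field of the large-$N$ expansion [15]. Its inverse propagator is the sum of $1/g$, the pion bubble $\Pi$, and the term $-v^2/(Ns)$ from mixing with the $\sigma$. Hence
$$D(\omega,q)=\frac{gs}{s-x^2+gs\,\Pi(\omega,q)} .\tag{2}$$
With $a=(\omega+q)/2$ and $b=(\omega-q)/2$, the retarded bubble is [9]
$$\Pi=\frac1{32\pi^2}\ln\frac{\mu^2}{-s}+\frac1{16\pi^2q}\int_b^a f(z)\,dz,\qquad f(z)=\int_0^\infty\frac{2k\,n(k)\,dk}{k^2-(z+i0)^2}.\tag{3}$$
Without the thermal term, $-D/N$ is the amplitude of [4]. At leading order in $1/N$, the flavor sum of the squared amplitude is
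$$\mathcal M=|D_s|^2+|D_t|^2+|D_u|^2 .$$

The model has a Landau pole at an exponentially large scale. We remove it by setting $\mathrm{Re}\,\Pi=0$ when $\max(|\omega|,q)>T_c/g$. Any higher fixed power of $1/g$ gives the same results.

## III. Variational form of η/s

Let $I_{ij}(\hat p)=\sqrt{3/2}\,(\hat p_i\hat p_j-\delta_{ij}/3)$, which has unit norm. A shear perturbation is described by $\boldsymbol\chi=\chi(p)I(\hat p)$. The linearized Boltzmann–Uehling–Uhlenbeck equation is equivalent to the variational principle [7,16]
$$\eta=\frac{N^2}{60\pi^4}Z,\qquad \frac\eta s=\frac{3N}{8\pi^6}Z,\qquad Z=\sup_\chi\frac{S[\chi]^2}{\mathcal C[\chi]},\tag{4}$$
where
$$S[\chi]=\int_0^\infty j\chi\,dp,\qquad j=p^3n\bar n\le p,$$
$$\mathcal C[\chi]=\frac18\int\prod_{i=1}^4\frac{d^3p_i}{(2\pi)^32p_i}\,(2\pi)^4\delta^4(P_1+P_2-P_3-P_4)\,\mathcal M\,n_1n_2\bar n_3\bar n_4\,|\boldsymbol\chi_1+\boldsymbol\chi_2-\boldsymbol\chi_3-\boldsymbol\chi_4|^2 .$$
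The supremum runs over all piecewise continuous $\chi$ bounded by a power of $1+p$.

As in [4,7], this kinetic equation is our starting point, with $N\to\infty$ taken first. Everything below is derived from it.

## IV. Minimum of η/s

One pure number enters the result. Consider two massless momenta with energies $p,k$, total four-momentum $(\omega,\mathbf q)$ and invariant mass 1. Set
$$\Delta=\chi(p)I(\hat p)+\chi(k)I(\hat k)-\psi(\omega)I(\hat q),\tag{5}$$
$$R_0[\chi]=\min_\psi\iint_{4pk>1}\frac{dp\,dk}{pk\omega}|\Delta|^2,\qquad K=\inf_{\varphi\in C_c^\infty(0,\infty)}R_0[p+\varphi].\tag{6}$$
Appendix C shows that
$$0.36<\frac{1280}{1131\pi}\le K\le\frac\pi3 .\tag{7}$$

**Theorem.** *Let $g\to0$ and $\ell=\ln(1/x^2)$.*

*(a) Uniformly for $g^{3/10}\le x\le g^{1/20}$,*
$$\frac\eta s=N\left[\frac{128\pi^5}{75K}\,\frac1{gx^3}+\frac{27}{8\pi^3}\,\frac{x^6}{g^2L\ell}\right](1+o(1)).\tag{8}$$

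*(b) There is a constant $c>0$ such that*
$$\frac\eta s\ge cN\times\begin{cases}(g^2+gx^3)^{-1},&0\le x\le1,\\ g^{-2}\min(1,x^6/L^3),&x\ge\sqrt g,\\ g^{-2},&T_c\le T\le T_c/\sqrt g .\end{cases}\tag{9}$$

The first term of (8) comes from pions with $p\sim T$. For them the reaction $\pi\pi\leftrightarrow\sigma$ is fast but nearly collinear. Their anisotropy relaxes only after it has been passed down to momenta of order $M$, where the angles are large.

The second term comes from pions with $p<M^2/(4TL)$. They rarely meet a partner energetic enough to form a $\sigma$, and their elastic scattering is suppressed by the Adler zero. The first term grows with $T$ and the second falls.

We now locate the minimum. Outside the range of (a), Eq. (9) gives $\eta/s\ge cNg^{-17/10}L^{-3}$, which is far above the minimum of (8). Inside that range $\ell/L$ is bounded above and below, so at the minimum $x^9$ is of order $gL^2$. It follows that $\ell=(2L/9)(1+o(1))$ there. Minimizing in $x^3$ then gives
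$$x_{\min}^9=\left(\frac{32\pi^4}{135}\right)^2\frac{gL^2}K\,(1+o(1)).$$
Substitution in (1) and (8) yields our main result.

**Corollary.** *On $0<T\le T_c/\sqrt g$, the global minimum of $\eta/s$ satisfies*
$$\boxed{\;\frac{T_{\min}}{T_c}=\frac1{\sqrt{12}}\left(\frac{135\sqrt K}{32\pi^4}\right)^{2/9}\frac{g^{7/18}}{L^{2/9}}\,(1+o(1)),\;}\tag{10}$$
$$\boxed{\;\left(\frac\eta s\right)_{\min}=\frac{36\pi^2}5\left(\frac{4\pi}{5K^2}\right)^{1/3}\frac N{g^{4/3}L^{2/3}}\,(1+o(1)).\;}\tag{11}$$
*Equation (10) holds for any temperature at which $\eta/s$ is within a factor $1+o(1)$ of its infimum.*

By (7), the prefactor in (10) lies between $0.128$ and $0.145$, and that in (11) between $93$ and $191$. There are three consequences.

1. The value of $\eta/s$ at $T_c$ exceeds the minimum by at least a constant times $(L/g)^{2/3}$. A minimum below $T_c$ is therefore not an artifact of large coupling, which answers the question of [6].

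2. At the minimum, $v^2(T)/v^2(0)=1-O(g^{7/9})$. Freezing the condensate at its vacuum value would change neither (10) nor (11). At weak coupling the minimum is not caused by the variation of the order parameter.

3. No fixed finite basis of trial functions reproduces the result. At $T=M$, Eqs. (B5) and (B6) give $\mathcal C\ge cg\|\chi\|^2$ on any such space, and hence an estimate $\eta/s=O(N/g)$. By (9), the true value there is at least $cN/(g^2L^3)$.

## V. Summary and outlook

We have derived the position and depth of the global minimum of $\eta/s$ in the weakly coupled large-$N$ LσM. In this regime the inequality $T_{\min}<T_c$ found in [4] holds in the strong form $T_{\min}/T_c\to0$. The global minimum therefore does not locate the transition.

The approach to the limit is slow. Corrections decay only logarithmically, and the leading formula gives $x_{\min}<1$ only for $g\lesssim10^{-5}$. We make no claim about the QCD-like value $8N\lambda_R\approx90$ used in [4], and we do not exclude a shallower local minimum near $T_c$. Finite $N$ and a nonzero pion mass remain to be treated.

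## Appendix A: The resummed amplitude

Throughout, $g$ is small and $\lesssim$ hides a constant independent of $g$, $x$ and $\chi$. This constant may depend on a small parameter $\delta>0$, which is sent to zero after $g$. By symmetry we take $\omega\ge0$.

**Bounds on the bubble.** Equation (3) gives
$$\mathrm{Im}\,\Pi=\frac1{32\pi q}\int_b^a\coth\frac z2\,dz\quad(s>0),\qquad \mathrm{Im}\,\Pi=\frac1{16\pi q}\int_{|b|}^an\,dz\quad(s<0).$$
Use $n\le1/z$, and note that $\ln(a/|b|)/(a-|b|)$ is at most $(a|b|)^{-1/2}$ and at most $[1+\ln(a/|b|)]/a$. Then
$$0\le\mathrm{Im}\,\Pi\lesssim1+|s|^{-1/2},\qquad \mathrm{Im}\,\Pi\lesssim1+\frac1\omega\ln\frac{4e\omega^2}s\quad(s>0).\tag{A1}$$

Binet's formula for the digamma function $\Psi$ gives
$$\mathrm{Re}f=\ln\frac{|z|}{2\pi}-\mathrm{Re}\,\Psi\Big(1+\frac{iz}{2\pi}\Big)+\pi^2\delta(z).$$
The regular part equals $-\ln(1+1/|z|)+O(1)$ and has second derivative $O(z^{-2})$. Its mean over $[b,a]$ lies between $-\ln(1+1/a)-C$ and $C$. The delta function contributes $1/(16q)$ to $\Pi$ when $s<0$. Since $|s|\le4a^2$, and $a\le\mu/g$ below the cutoff,
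$$-CL\le\mathrm{Re}\,\Pi\le C\big[1+\ln_+(\mu^2/|s|)+|s|^{-1/2}\big].$$

The lower bound implies, for every $x\ge0$,
$$|D|\le2g\qquad\text{if } s<0\text{ or }s\ge4x^2.\tag{A2}$$
For $x^2\ge g$, Eq. (1) gives $\mu^2\le13x^2/g$, and so
$$|gs\Pi|\lesssim\sqrt g\,(|s|+x^2).\tag{A3}$$
We call $|s-x^2|\le g^{1/4}x^2$ the *window*. Outside it, (A3) gives
$$D=\frac{gs}{s-x^2}\,\big(1+O(g^{1/4})\big).\tag{A4}$$

**The resonance.** Let $x^2\ge g$, and define
$$\rho=|D|^2\,\mathrm{Im}\,\Pi=\frac{gs\gamma}{y^2+\gamma^2},\qquad y=s-x^2+gs\,\mathrm{Re}\,\Pi,\qquad\gamma=gs\,\mathrm{Im}\,\Pi .$$
At fixed $\omega$ and $s>0$,
$$s\,\partial_s\Big(\frac1q\int_b^af\,dz\Big)=-\frac{ab}{q^3}\int_b^a(a-z)(z-b)f''\,dz .$$
For the real part use $(a-z)(z-b)\le q^2/4$. For the imaginary part use $(a-z)(z-b)\le q^2z/a$, together with $|\mathrm{Im}f''|\lesssim z^{-3}$ and $\mathrm{Im}\,\Pi\gtrsim1/a$. This gives $|s\partial_s\mathrm{Re}\,\Pi|\lesssim1$ and $|s\partial_s\mathrm{Im}\,\Pi|\lesssim\mathrm{Im}\,\Pi$.

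Across the window, therefore, $dy/ds=1+o(1)$, and $\gamma\lesssim\sqrt g\,x^2$ is constant up to a factor $1+o(1)$. Integrating the Lorentzian,
$$\int_{\rm window}\rho\,ds=\pi gx^2(1+o(1))\tag{A5}$$
uniformly for $\omega^2\ge(1+g^{1/4})x^2$. For smaller $\omega$ the right side is an upper bound. By (A3) and (A4), the rest of the interval $x^2/2\le s\le4x^2$ contributes $O(g^{5/4}x^2)$.

## Appendix B: The resonant collision integral

Let $p,k$ be the incoming energies. The measure for the total momentum is $q\,ds\,d\omega/8\pi^3$. Each two-body phase space is $(8\pi q)^{-1}\int_b^adp$ times an azimuthal average, and
$$\int_b^adp\,\bar n(p)\bar n(k)=32\pi q\,\bar n(\omega)\,\mathrm{Im}\,\Pi .\tag{B1}$$

Since $\bar n(p)\bar n(k)=e^\omega n(p)n(k)$, the initial and final pairs are independent and equally distributed at fixed total momentum. The mean square in $\mathcal C$ is thus twice the variance of $\boldsymbol\chi_1+\boldsymbol\chi_2$, whose mean is a multiple of $I(\hat q)$. The $|D_s|^2$ part of $\mathcal C$ is therefore exactly
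$$\mathcal C_s=\frac1{64\pi^4}\int d\omega\int_0^{\omega^2}ds\,\rho V,\qquad V=\min_\psi\int_{4pk>s}dp\;w\,|\Delta|^2 .\tag{B2}$$
Here $\Delta$ is (5) at invariant mass $\sqrt s$, and
$$w=n(p)n(k)\bar n(\omega)=\Big(8\sinh\frac p2\sinh\frac k2\sinh\frac\omega2\Big)^{-1},\qquad \frac{e^{-\omega}}{pk\omega}\le w\le\frac1{pk\omega}.$$

Write $\mathcal C=\mathcal C_{\rm res}+\mathcal C_{\rm non}$, where $\mathcal C_{\rm res}$ is the window part of (B2). Both terms are nonnegative. Define $R$ by
$$\mathcal C_{\rm res}=\frac{gx^2}{64\pi^3}R .$$

**Geometry.** Let $\theta_p$ be the angle between $\mathbf p$ and $\mathbf q$. In an orthonormal basis,
$$I(\hat q)=(1,0,0),\qquad I(\hat p)=\Big(P_2(\cos\theta_p),\ \sqrt3\sin\theta_p\cos\theta_p,\ \tfrac{\sqrt3}2\sin^2\theta_p\Big).$$
The same formula with $\theta_k$ gives $I(\hat k)$, with the middle sign reversed. The common transverse momentum satisfies $p_\perp^2=s(pk-s/4)/q^2$. Writing $\Delta=(\Delta_0,\Delta_1,\Delta_2)$ and $U=\chi/p^2$,
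$$\Delta_2=\tfrac{\sqrt3}2p_\perp^2\,[U(p)+U(k)],\qquad X\equiv\chi(p)+\chi(k)-\psi=\Delta_0+\sqrt3\Delta_2 .\tag{B3}$$
Also $p\,\hat p\hat p+k\,\hat k\hat k-\mathbf{qq}/\omega=(pk/\omega)(\hat p-\hat k)(\hat p-\hat k)$. Hence
$$|\Delta|=s/\omega\qquad\text{for }\chi=p,\ \psi=q^2/\omega .\tag{B4}$$

**Lemma 1.** *Let $\sqrt g\le x\le1$ and $k_0(p)=\max(x,x^2/4p)$. Then*
$$\int_x^\infty\frac{e^{-k}\chi^2\,dk}{k^6(1+k)^2}\lesssim\frac R{x^4},\tag{B5}$$
$$\int_0^xe^{-(1+2\delta)k_0(p)}\chi^2\,dp\lesssim x^2R .\tag{B6}$$

*Proof.* Keep only $\Delta_2$ in (B2). If $4pk\ge(1+\delta)x^2$, then $p_\perp^2\gtrsim x^2pk/\omega^2$ throughout the window. By (A5),
$$R\gtrsim x^4\iint_{4pk\ge(1+\delta)x^2}dp\,dk\;e^{-\omega}\frac{pk}{\omega^5}\,[U(p)+U(k)]^2 .$$

On a square $[r,2r]^2$ we have $\iint[U(p)+U(k)]^2\ge2r\int_r^{2r}U^2$. Covering $[x,2]$ by such intervals with bounded overlap gives the part $k\le2$ of (B5). For $k>2$, restrict to $p\in[1,2]$ and use $U(k)^2\le2[U(p)+U(k)]^2+2U(p)^2$.

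For (B6), restrict to $p<x$ and $1+\delta\le k/k_0\le1+2\delta$. There $pk$ is comparable to $x^2$ and $\omega$ to $k$. The weighted integral of $U(p)^2$ is thus at least a constant times $x^{-2}$ times the left side of (B6). The weighted integral of $U(k)^2$ is $\lesssim x^8\int_x^\infty e^{-k}k^{-10}\chi^2dk$, which is $\lesssim R$ by (B5). The triangle inequality completes the proof. ∎

**Lemma 2.** *Let $\sqrt g\le x\le1$ and $\kappa=k/(1+k)$. Suppose that $h\in H^2$ vanishes for $k\le x$, and that $h,h',h''$ decay exponentially. Then*
$$\Big|\int\chi h''\,dk\Big|^2\lesssim R\int e^k\Big(\kappa^2h''^2+h'^2+\frac{h^2}{\kappa^2}\Big)dk .\tag{B7}$$

*Proof.* By (B3), $X^2\le4|\Delta|^2$. Hence $\iint_{4pk>2x^2}wX^2\lesssim R$ for the $\psi$ that minimizes the left side.

Take a smooth bump $B$ on $[2,3]$ with unit integral, and set
$$\Xi(p,k)=h(k)B(p/\kappa)/\kappa,\qquad A=\partial_k(\partial_k-\partial_p)\Xi .$$
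These functions are supported in $4pk>2x^2$. The derivative $\partial_k$ annihilates $\chi(p)$, and $\partial_k-\partial_p$ annihilates $\psi(p+k)$. Therefore $\iint AX=\int\chi h''$.

On the support, $1/w\lesssim\kappa^3e^k$ and $|A|\lesssim|h''|/\kappa+|h'|/\kappa^2+|h|/\kappa^3$. The range of $p$ has length $\kappa$. Cauchy–Schwarz now gives (B7). ∎

## Appendix C: The constant K

**Lemma 3.** *Suppose that $\chi\in L^2(0,r)$ for all $r$ and that $R_0[\chi]<\infty$. Then there is a number $\beta$ such that*
$$\int_r^{2r}(\chi-\beta p)^2dp=o(r^2)\quad(r\to\infty),\qquad K\beta^2\le R_0[\chi].$$

*Proof.* On $[r,4r]$, let $h''$ be $\chi$ minus its orthogonal projection onto affine functions, and let $h''=0$ elsewhere. Its zeroth and first moments vanish, so $h$ can be taken with support in $[r,4r]$.

Repeat the proof of Lemma 2 with $\kappa=k$ and $w=1/(pk\omega)$. It gives $\|h''\|^2\lesssim r^2R_r$, where $R_r\to0$ is the part of $R_0$ with $\omega>r$.

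The affine fits on consecutive dyadic intervals thus differ by $o(r^{-1/2})$ in slope and $o(r^{1/2})$ in intercept. Summing, the slopes equal $\beta+o(r^{-1/2})$ for some $\beta$, and the intercepts are $o(r^{1/2})$. This proves the first claim.

Put $\varphi=\chi-\beta p$, which has finite $R_0$ by (B4). Let $\zeta$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 beyond 2. Multiply $\varphi$ and its minimizing $\psi$ by $\zeta(\cdot/r)$. The new $\Delta$ is $\zeta(\omega/r)$ times the old one, plus a remainder whose squared norm is at most a constant times
$$\int_0^{2r}dp\,\varphi^2\int_{1/4p}^\infty\frac{\min(k/r,1)^2}{pk^2}\,dk\le\int_0^{2r}\varphi^2\min\Big(4,\frac2{pr}\Big)dp .$$
This tends to zero, by dominated convergence for $p<1$ and by the first claim for $p>1$.

Finally, $\int_{1/4p}^\infty dk/(pk\omega)\le4$, so $R_0$ is continuous on $L^2$. Hence $\varphi$ is a limit of $C_c^\infty$ functions in the seminorm $R_0^{1/2}$, which proves the second claim. ∎

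**Proof of (7).** Let $\xi=\operatorname{arccosh}\omega$, so that $\int_b^adp/(pk)=4\xi/\omega$. By (B4),
$$K\le4\int_1^\infty\xi\,\omega^{-4}d\omega=\pi/3 .$$

For the lower bound, put $\alpha=(p-k)/q$ and $\tau=k-1/(4p)$, and define
$$J=\frac{q^2}{\omega^5}\Big(P_2(\alpha),\ \frac{\sqrt3\,\alpha\sqrt{1-\alpha^2}}\omega,\ \frac{\sqrt3\,(1-\alpha^2)}{2\omega^2}\Big).$$
At fixed $\omega$ we have $\int dp\,J\cdot I(\hat q)=0$. The kinematic relations $\sqrt{1-\alpha^2}\sin\theta_p=2\tau/q^2$ and $\alpha\cos\theta_p=1-2\omega\tau/q^2$ give
$$J\cdot I(\hat p)=\partial_k\Big[(\omega^{-3}-\omega^{-5})\tau-\tfrac12(3\omega^{-4}-\omega^{-6})\tau^2\Big].$$
This integrates to zero over $k>1/(4p)$. The same holds with $p$ and $k$ exchanged.

Thus $\iint J\cdot\Delta$ is independent of $\varphi$ and $\psi$. We evaluate it at $\chi=p$, $\psi=q^2/\omega$, where
$$\Delta=\Big(\frac1\omega-\frac{3\omega(1-\alpha^2)}{8pk},\ \frac{\sqrt3\,\alpha\sqrt{1-\alpha^2}}{4pk},\ \frac{\sqrt3\,\omega(1-\alpha^2)}{8pk}\Big).$$
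Using $4pk=\omega^2-q^2\alpha^2$ and $dp\,dk=\frac q2\,d\omega\,d\alpha$, we find
$$\iint J\cdot\Delta=\frac34\int_1^\infty\frac{(2\omega-1/\omega)\xi-q}{\omega^6}\,d\omega=\frac34\Big(\frac13-\frac4{45}-\frac2{15}\Big)=\frac1{12}.$$
With $z=1/\omega$,
$$\iint pk\omega|J|^2=\frac1{420}\int_0^1(1-z^2)^{5/2}(10+35z^2+54z^4+6z^6)\,dz=\frac{377\pi}{61440}.$$
Cauchy–Schwarz gives $K\ge61440/(144\cdot377\pi)=1280/(1131\pi)$. ∎

## Appendix D: Collision rate of soft pions

Let $x^2\ge g$. The four diagonal terms of $\mathcal C$ sum to $(2\pi^2)^{-1}\int p^2n\bar n\,\Gamma\chi^2dp$, where
$$\Gamma(p)=\frac1{512\pi^3p^2\bar n(p)}\int dk\,n(k)\int_0^{4pk}\frac{ds}q\int_b^adl\,\bar n(l)\bar n(\omega-l)\,\langle\mathcal M\rangle .\tag{D1}$$
Here $l$ is an outgoing energy, and the brackets denote the azimuthal average. For $\delta\le1/2$, let $\Gamma_{\rm hi}$ be the $|D_s|^2$ contribution from $s>(1-\delta)x^2$, and let $\Gamma_{\rm lo}$ be the remainder.

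**Upper bounds.** The rate $\Gamma_{\rm hi}$ requires $k>k_1=(1-\delta)x^2/4p$. On its domain, Appendix A gives $\int\rho\,ds\lesssim gpk$. With (B1),
$$\Gamma_{\rm hi}\lesssim g\,k_1e^{-k_1}\qquad(k_1\ge1).\tag{D2}$$

In $\Gamma_{\rm lo}$, Eq. (A4) gives $\mathcal M\lesssim g^2s^2/x^4$. Put $s=4pk\nu$. By (A1) and (B1), for $p\le1$,
$$\Gamma_{\rm lo}\lesssim\frac{g^2p^2}{x^4}\ln\frac ep\int dk\,k^2(1+k)\,n\bar n\int_0^1d\nu\,\nu^2\big(1+|\ln k|+|\ln\nu|\big)\lesssim\frac{g^2p^2}{x^4}\ln\frac ep .\tag{D3}$$

Now let $x$ be in the range of part (a). For $p\lesssim x^2/L$ and bounded $k$, all three invariants are $o(x^2)$, so
$$\mathcal M=\frac{2g^2}{x^4}(s^2-tu)(1+o(1)),\qquad tu\ge0 .\tag{D4}$$
Suppose $p$ is comparable to $x^2/L$. At fixed $k$ and $\nu$ we have $b\simeq p\nu$, and $q^{-1}\int dl\,\bar n\bar n=(2+o(1))\,\bar n(k)\ell/k$. Dominated convergence, with the majorant in (D3), gives
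$$\Gamma_{\rm lo}\le(1+o(1))\Gamma_0,\qquad\Gamma_0=\frac{g^2p^2\ell}{6\pi^3x^4}\int_0^\infty k^2n\bar n\,dk=\frac{g^2p^2\ell}{18\pi x^4}.\tag{D5}$$
This is the large-$N$ form of the damping rate in [11].

Collisions in which a second pion also has energy comparable to $x^2/L$ contribute only $o(\Gamma_0)$ to $\Gamma_{\rm lo}$. Indeed, either $k\to0$, or the integral $\int dl/l$ over the allowed range stays bounded while $\ell\to\infty$.

**Lower bound.** Let $p_\pm=(1\pm4\delta)x^2/4L$ and $p<p_+$. Let $\mathcal E$ be the set of collisions with $1/Y\le k\le Y$ and with one outgoing energy $l\in[x^2,1/L]$. This interval lies within $[b,a]$.

On $\mathcal E$ we have $tu\le4pls$ and $q^{-1}\bar n(l)\bar n(\omega-l)=(1+o(1))\,\bar n(k)/(kl)$. Also $\int dl/l=(1+o(1))\ell$. Insert (D4) in (D1) and choose $Y=Y(\delta)$ large. Uniformly for $p<p_+$,
$$\Gamma_{\mathcal E}\ge(1-\delta)\Gamma_0 .\tag{D6}$$
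After the integration over $s$, the rate on $\mathcal E$ has density $\lesssim g^2p^2x^{-4}\,dk\,dl/l$.

## Appendix E: Proof of the theorem

Define
$$H(k)=\int_k^\infty(p-k)\,j(p)\,dp,\qquad H_0=H(0)=\frac{4\pi^4}{15},$$
$$Z_h=\frac{64\pi^3H_0^2}{Kgx^3},\qquad Z_s=\frac{9\pi^3x^6}{g^2L\ell}.$$
By (4), part (a) states that $Z=(1+o(1))(Z_h+Z_s)$.

### 1. Upper bound in (a)

We split $S[\chi]$ at $p_+$ and at $x$.

**Momenta above $x$.** We claim that, uniformly in $\chi$,
$$\Big|\int_x^\infty j\chi\Big|^2\le(1+o(1))\,Z_h\,\mathcal C_{\rm res}.\tag{E1}$$
Take any sequence $(g,x,\chi)$ with $g\to0$, normalized so that $R=x$. Then $Z_h\mathcal C_{\rm res}=H_0^2/K$.

Set $\hat\chi(p)=\chi(xp)/x$ for $p>x$, and $\hat\chi=0$ otherwise. By Lemma 1, $\hat\chi$ is bounded in every $L^2(0,r)$. Along a subsequence it converges weakly to some $\chi_\infty$.

In the rescaled variables, restrict (B2) to the compact set $4pk\ge1+\epsilon$, $\omega\le1/\epsilon$. There the weight tends uniformly to $1/(pk\omega)$, and the angles tend uniformly to their values at $s=1$. By (A5) and the $L^2$ bound, the restricted $R/x$ differs from the restricted $R_0[\hat\chi]$ by $o(1)$. The latter form is weakly lower semicontinuous. Letting $\epsilon\to0$ gives $R_0[\chi_\infty]\le1$, so the slope in Lemma 3 satisfies $|\beta|\le K^{-1/2}$.

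Let $\Theta$ be a smooth step that rises from 0 to 1 on $[1,2]$. For fixed $r\ge1$, apply Lemma 2 to $h(k)=\Theta(k/rx)H(k)$. The right side of (B7) is $\lesssim R/(rx)=1/r$. Since $H''=j$, $H'=O(1)$ and $H=H_0+O(k)$,
$$\int_x^\infty j\chi=-\frac{H_0}{r^2}\int\hat\chi(p)\,\Theta''(p/r)\,dp+O(r^{-1/2})+O_r(x).$$
Let first $g\to0$ and then $r\to\infty$. By Lemma 3 the right side tends to $H_0\beta$. Every sequence has such a subsequence, so (E1) follows.

**Momenta between $p_+$ and $x$.** Here $(1+2\delta)k_0\le(1-\delta)L$, and $k_0\le1$ when $p>x^2$. Cauchy–Schwarz and (B6) give
$$\Big|\int_{p_+}^xj\chi\Big|^2\lesssim\big(x^3g^{-1}+x^6g^{\delta-2}\big)\,\mathcal C_{\rm res}=o(Z_h+Z_s)\,\mathcal C_{\rm res}.\tag{E2}$$

**Momenta below $p_+$.** Put $Q=(2\pi^2)^{-1}\int_0^{p_+}p^2n\bar n\,\Gamma_{\mathcal E}\chi^2dp$. By (D6),
$$\Big|\int_0^{p_+}j\chi\Big|^2\le2\pi^2Q\int_0^{p_+}\frac{p^2dp}{\Gamma_{\mathcal E}}\le(1+O(\delta))\,Z_sQ .$$

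A collision in $\mathcal E$ has exactly one leg below $p_+$. The four choices of this leg therefore give disjoint, equal contributions to $\mathcal C_{\rm non}$. The triangle inequality gives $\sqrt Q\le\sqrt{\mathcal C_{\rm non}}+\sqrt{Q'}$, where $Q'$ is the same integral for the sum of the other three legs. By the density bound after (D6) and Lemma 1,
$$Q'\lesssim g^2x^2\Big[L\int_{1/2Y}^{2Y}\chi^2dk+\int_{x^2}^1\chi^2\frac{dl}l\Big]\lesssim\frac{gL}{x^4}\,\mathcal C_{\rm res}.$$
Moreover $Z_s\,gL/x^4\lesssim x^2/g=o(Z_h)$.

Adding the three ranges,
$$|S|\le(1+O(\delta))\Big(\sqrt{Z_h\mathcal C_{\rm res}}+\sqrt{Z_s\mathcal C_{\rm non}}\Big)+o(1)\sqrt{(Z_h+Z_s)\,\mathcal C}.$$
Cauchy–Schwarz and $\delta\to0$ give $Z\le(1+o(1))(Z_h+Z_s)$.

### 2. Lower bound in (a)

**Hard trial function.** Choose $\varphi\in C_c^\infty$ with $R_0[p+\varphi]\le K+\delta$, and let $\chi_h=p+x\varphi(p/x)$. Then $S[\chi_h]\to H_0$.

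In the rescaled variables, $|\Delta|$ is bounded for $1/2\le s\le4$, by (B4). The weight $1/(pk\omega)$ is integrable over $4pk>1/2$. Dominated convergence and (A5) give
$$\mathcal C_{\rm res}[\chi_h]\le(K+\delta+o(1))\frac{gx^3}{64\pi^3}.$$

The rest of the interval $x^2/2\le s\le4x^2$ contributes $O(g^{5/4}x^3)$. In all other terms $|D|\lesssim g$, by (A2) and (A4). Since $|\chi_h|\lesssim p$, these terms contribute at most a constant times
$$g^2\int d\omega\int_0^{\omega^2}ds\;q\,\omega^2n(\omega)\bar n(\omega)(\mathrm{Im}\,\Pi)^2\lesssim g^2,\tag{E3}$$
where we used (A1). Hence $\mathcal C_{\rm non}[\chi_h]=o(gx^3)$.

**Soft trial function.** Let $\chi_s=1/p$ on $[\delta p_-,p_-]$ and zero elsewhere. Then $S[\chi_s]=(1-\delta)p_-(1+o(1))$.

On the support $k_1\ge(1+3\delta)L$, so (D2) gives $\Gamma_{\rm hi}=o(\Gamma_0)$. The off-diagonal terms require two legs in the support, and are negligible by the remark after (D5). Therefore
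$$\mathcal C[\chi_s]\le(1+o(1))\frac{(1-\delta)\,p_-\,g^2\ell}{36\pi^3x^4},$$
and $\mathcal C_{\rm res}[\chi_s]$ is a vanishing fraction of this bound.

**Combination.** Apply Cauchy–Schwarz separately to $\mathcal C_{\rm res}$ and $\mathcal C_{\rm non}$. The cross term between $\chi_h$ and $\chi_s$ is then $o(1)$ times the geometric mean of their two bounds. Optimizing over linear combinations gives $Z\ge(1-O(\delta))(Z_h+Z_s)$. This proves (a).

### 3. Proof of (b)

**First line of (9).** Take $\chi=p$. For $\sqrt g\le x\le1$, the estimates for the hard trial function give $\mathcal C\lesssim gx^3+g^2$.

For $x<\sqrt g$, Eqs. (A2) and (E3) cover everything except the $s$-channel with $0<s<4g$. There we use $|D|\,\mathrm{Im}\,\Pi\le1$, which follows from (2). With (B1) and (B4) it gives $\rho V\lesssim s^2/\omega^3$. The integral over $\omega>\sqrt s$ and $s<4g$ is $O(g^2)$.

**Second line.** Let $p_0=\min(1,x^2/16L)$, and let $\chi$ be the indicator function of $[p_0/2,p_0]$. Equations (D2) and (D3) with $\delta=1/2$ give $\Gamma\lesssim g^2$ on the support. The form $\mathcal C$ is at most four times its diagonal part, so $\mathcal C\lesssim g^2p_0$. Since $S\gtrsim p_0^2$, we obtain $Z\gtrsim p_0^3/g^2$.

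**Third line.** Above $T_c$ the condensate vanishes, and the gap equation gives a mass $m^2\lesssim g$ [4]. The variational principle holds with energies $E=\sqrt{p^2+m^2}$, with $j=p^4n\bar n/E$, and with $D^{-1}=1/g+\Pi$. For $s<0$ or $s>4m^2$, the thermal part of $\mathrm{Re}\,\Pi$ is [9, Eq. (61)]
$$\frac{G(z_+)+G(z_-)}{16\pi^2q},\qquad z_\pm=\tfrac12\Big(q\pm\omega\sqrt{1-4m^2/s}\Big),\qquad G(z)=\int_0^\infty dk\,\frac kE\,n(E)\ln\Big|\frac{k+z}{k-z}\Big| .$$

The function $G$ is odd, and $0\le G\le\pi^2/2$ for $z>0$. The vacuum part of $\mathrm{Re}\,\Pi$ is at least $-CL$ below the cutoff. Hence $|D|>2g$ requires $q\lesssim g$. For $s<0$ it also requires $z_-<0$, which forces $\omega\gtrsim q^2$.

Take $\chi=p$. The region $|D|\le2g$ contributes $O(g^2)$ as in (E3), because the timelike $\mathrm{Im}\,\Pi$ is at most its massless value.

In the remaining region, the two phase-space integrals of each channel supply a factor $n(\omega)\bar n(\omega)(\mathrm{Im}\,\Pi)^2$. Since $|D|\,\mathrm{Im}\,\Pi\le1$, this region contributes at most a constant times
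$$\int q^2dq\,d\omega\;n(\omega)\bar n(\omega)\,\sup|\boldsymbol\chi_1+\boldsymbol\chi_2-\boldsymbol\chi_3-\boldsymbol\chi_4|^2 .$$
The supremum is $O(\omega^2)$ for timelike exchange. It is $O(q^2)$ for spacelike exchange, because $pI(\hat p)$ is Lipschitz in $\mathbf p$. Both integrals are $O(g^3)$.

Finally, $S\gtrsim1$, and the entropy density is at most its massless value. Thus $\eta/s\gtrsim N/g^2$. ∎
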